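\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\as}{\alpha_s}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ttW}{$t\bar tW$}
\newcommand{\MB}{\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\gamma}{2\pi i}\,}

\title{$t\bar tW^\pm$ beyond NNLO:\\ the leading high-energy logarithms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading high-energy terms $\as^{3+n}\ln^n\hat s$ of the partonic
$t\bar tW^\pm$ cross section, for every $n$ and every initial state, with exact dependence
on masses and colour. We first derive the inclusive result and its N$^3$LO coefficients,
and then extend it to leptonic final states. The results are analytic and at parton level.
No new LHC cross section is quoted.
\end{abstract}

\section{Introduction}

The production of a top-quark pair with a $W$ boson is one of the main Standard Model sources
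of same-sign leptons at the LHC. Its partonic channels open one order at a time:
$q\bar q'$ at LO, $qg$ at NLO, and $gg$ and generic $qq$ at NNLO. The channels that open late
matter for the size of the corrections \cite{MPT}, and they are known to the lowest relative
accuracy.

The measured rates remain on the high side. At 13~TeV, ATLAS and CMS find $880\pm80$~fb and
$868\pm65$~fb \cite{exp}. The NNLO QCD prediction with electroweak (EW) corrections is 745~fb,
with a scale uncertainty of about $7\%$ \cite{NNLO23}.

When the theory was reviewed in Ref.~\cite{review}, the best inclusive predictions combined NLO
results with NNLL soft-gluon resummation \cite{NNLL}. NNLO has since been reached, first with
kinematic approximations of the two-loop amplitude \cite{NNLO23} and recently with its direct
evaluation at leading colour \cite{NNLO26}. Beyond NNLO, the resummed and approximate N$^3$LO
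results \cite{NNLL,KF} describe soft gluons in the $q\bar q'$ channel. Multi-jet calculations
\cite{merge} contain pieces of the higher orders, but no complete coefficients. To our knowledge,
no N$^3$LO term is known in the $qg$ or $qq$ channels, apart from those fixed by the
renormalization group. Here we obtain their leading terms at large partonic energy, at N$^3$LO
and at all higher orders.

\section{Inclusive $t\bar tW^\pm$ production at high energy}

High-energy resummation is established for heavy quarks \cite{CCH,BE} and for the Drell--Yan
process \cite{MB}. Each of these has one hard vertex, to which gluon ladders are attached.
We show below that \ttW{} is dominated by two hard vertices, with a BFKL ladder between them.
Related configurations have been studied for a vector boson with tagged jets \cite{Wjets},
including jets from a massless quark pair \cite{HEJ}, and for heavy quarks far apart in rapidity
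\cite{BCFIP}. The individual vertices are therefore known. What is new here is the resulting
$\overline{\rm MS}$ cross section for \ttW{} and its coefficients.

\paragraph{The result.}
We work at first order in $\alpha_W=g^2/4\pi$, with a diagonal CKM matrix, $N$ colours and
factorization scale $\mu$. We write $m=m_t$, $M=m_W$ and
\begin{equation}
r=\frac{M^2}{m^2},\quad \rho=\frac{(2m+M)^2}{\hat s},\quad L=\ln\frac1\rho,\quad
\ab=\frac{N\as}{\pi},\quad \sigma_0=\frac{\as^3\alpha_W}{4\pi Nm^2}.
\end{equation}
Moments are defined by $\hat\sigma(\omega)=\int_0^1d\rho\,\rho^{\omega-1}\hat\sigma$, so that
$\omega^{-n-1}$ corresponds to $L^n/n!$. The BFKL eigenvalue is
$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The anomalous dimension
$\gamma_s=\ab/\omega+2\zeta_3(\ab/\omega)^4+\dots$ solves $\ab\chi(\gamma_s)=\omega$.

Let $\kappa_a=1$ if parton $a$ can radiate the $W$ and remain a light quark or antiquark
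($a=u,c,\bar d,\bar s$ for $W^+$), and $\kappa_a=0$ otherwise. The leading logarithms (LL),
$\as^{3+n}L^n$, are then
\begin{equation}\label{main1}
\begin{gathered}
\hat\sigma^{\rm LL}_{ab}=\kappa_a\Sigma_b+\kappa_b\Sigma_a,\\
\Sigma_g(\omega)=S(\omega,\gamma_s),\qquad
\Sigma_q(\omega)=\Sigma_{\bar q}(\omega)=\frac{C_F}{N}\big[S(\omega,\gamma_s)-S(\omega,0)\big],
\end{gathered}
\end{equation}
where
\begin{equation}\label{main2}
S(\omega,y)=\sigma_0\,R(y)\left(\frac{m^2}{\mu^2}\right)^{y}
\MB\frac{D(\gamma)\,V(\gamma,y)}{\omega-\ab\chi(\gamma)}.
\end{equation}
These expressions are to be read as power series in $\ab/\omega$. The functions in the integrand are
\begin{align}
D(\gamma)&=\left(\frac{\pi}{\sin\pi\gamma}\right)^3
\frac{r^{-\gamma}}{\gamma(1+\gamma)(2+\gamma)},\\
V(\gamma,y)&=\frac{\pi y}{\sin\pi y}\left[N\,\frac{2-\eta}{5-2\eta}\,b(\eta)\,(1+E^2)
-\frac{7-5\eta+3\gamma y}{2N}\,b(\gamma)\,b(y)\,E\right],\label{V}
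\end{align}
with
\begin{equation}
\eta=\gamma+y,\qquad b(x)=\frac{\Gamma(1-x)^2}{(3-2x)\,\Gamma(2-2x)},\qquad
E=\frac{\Gamma(1-\eta)}{\Gamma(1-\gamma)\Gamma(1-y)}.
\end{equation}
Finally, $R(y)=1+\frac83\zeta_3y^3+\dots$ is the $\overline{\rm MS}$ factor of Ref.~\cite{CH},
\begin{equation}
R(y)=\left[\frac{\Gamma(1-y)\,\chi(y)}{-y\,\Gamma(1+y)\,\chi'(y)}\right]^{1/2}
\exp\left[y\psi(1)+\int_0^ydx\,\frac{\psi'(1)-\psi'(1-x)}{\chi(x)}\right].
\end{equation}
At each order, the terms omitted from Eq.~\eqref{main1} have fewer powers of $L$ or are
suppressed by a power of $\rho$.

\paragraph{Published input.}
The derivation uses three known results.

\begin{enumerate}
\item[(i)] \emph{Multi-Regge factorization} \cite{BFKL,FFKR,CCH}. At leading power in $\rho$,
the final state consists of clusters ordered in rapidity and joined by $t$-channel gluons.
At leading logarithmic accuracy each cluster is described by its tree-level vertex.
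Write the gluon flux per $(dx/x)(dk^2/k^2)$, where $k$ is the transverse momentum. Real and virtual
gluon corrections multiply its $(k^2)^\gamma$ component, $0<{\rm Re}\,\gamma<1$, by
$[1-\ab\chi(\gamma)/\omega]^{-1}$.

\item[(ii)] \emph{Collinear factorization of a ladder} \cite{CH}; see also Eq.~(2.34) of
Ref.~\cite{BE}. Let $A(k^2)$ be the moment of a cross section initiated by an off-shell gluon,
with $A(0)$ finite. Joining this gluon by a ladder to an incoming gluon or quark gives,
in the $\overline{\rm MS}$ scheme,
\begin{equation}\label{CHeq}
A_g=R(\gamma_s)\,\gamma_s\int_0^\infty\frac{dk^2}{k^2}\Big(\frac{k^2}{\mu^2}\Big)^{\gamma_s}A(k^2),
\qquad A_q=\frac{C_F}{N}\big[A_g-A(0)\big].
\end{equation}
The term without emissions is included in $A_g$.

\item[(iii)] \emph{The heavy-quark vertex}, Eq.~(3.12) of Ref.~\cite{BE}. Consider
$g^*g^*\to t\bar t$ with polarization vectors $\mathbf k_i/|\mathbf k_i|$, averaged over colours
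and azimuths. Let $T(k_1^2,k_2^2)$ be its cross section integrated with $d\nu/\nu$, where
$\nu=x_1x_2\hat s$. For ${\rm Re}\,\gamma>0$, ${\rm Re}\,y>0$ and ${\rm Re}\,\eta<1$,
\begin{equation}\label{BEeq}
\int\frac{dk_1^2}{k_1^2}\frac{dk_2^2}{k_2^2}
\Big(\frac{k_1^2}{m^2}\Big)^{\gamma}\Big(\frac{k_2^2}{m^2}\Big)^{y}\,T
=\frac{\pi\as^2}{(N^2-1)m^2}\,\frac{\pi}{\sin\pi\gamma}\,\frac{V(\gamma,y)}{y}.
\end{equation}
We have rewritten the published expression using
\[
\frac{B(3-x,3-x)}{1-x}=\frac{(2-x)\,b(x)}{4(5-2x)},\qquad
\frac{\Gamma(2-x)}{\Gamma(4-2x)}=\frac{b(x)}{2\,\Gamma(1-x)}.
\]
\end{enumerate}

\paragraph{Power counting.}
The amplitude has a single weak vertex and the final state has zero net top number.
The $W$ is therefore attached to a light-quark line. Charge conservation requires this line to
be open.

Define the weight of a term as its power of $\as$ minus its power of $L$. By (i), weights add over
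clusters. Each of the two end clusters contributes the power of $\as$ in its squared vertex.
A central cluster contributes one unit less, because its rapidity integral gives a factor $L$.
The minimal weights are
\begin{center}
\begin{tabular}{l|cccc}
heavy particles in the cluster & none & $W$ & $t\bar t$ & $t\bar tW$\\ \hline
end cluster, incoming quark & 1 & 1 & 3 & 3\\
end cluster, incoming gluon & 1 & 2 & 2 & 4\\
central cluster & 0 & 1 & 1 & 3
\end{tabular}
\end{center}
In the last two rows the $W$ comes with a light pair $q\bar q'$. Gluon reggeization has weight
zero. Vertex corrections, further partons in a cluster and further $t$-channel gluons all raise
the weight.

The smallest total weight for \ttW{} is thus three. It is reached only if two conditions hold:
\begin{itemize}
\item the $W$ belongs to an end cluster $q\to q'W$;
\item the top pair forms a central cluster, or the opposite end cluster $g\to t\bar t$.
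\end{itemize}
All remaining central clusters are single gluons. In particular, the Born term is power
suppressed, and the $gg$ channel has no LL terms at any order. A $W$ radiated from parton $a$ and
one radiated from parton $b$ lie at opposite ends of the rapidity range, so they do not interfere
at leading power. This gives the first line of Eq.~\eqref{main1}.

\paragraph{The $W$ vertex.}
A scattered quark supplies the gluon flux $(\as C_F/\pi)(dx/x)(dk^2/k^2)$. Radiation of a $W$ with
light-front helicity $h$ multiplies this flux by a function $P_h(k^2)$. We compute it with the
light-front method of Ref.~\cite{dipole}. Equivalent Drell--Yan impact factors are given in
Refs.~\cite{MB,MSS}; we repeat the calculation to fix the normalization and to keep the three
helicities apart.

Let the $W$ carry momentum fraction $z$ and transverse momentum $\mathbf p$. It is emitted either
before or after the scattering. The two amplitudes have opposite signs and the same colour matrix.
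The relative transverse momenta of the splitting are $\mathbf p$ and $\mathbf p-z\mathbf k$.
Averaging over the quark spin gives
\begin{equation}\label{Ph}
P_h(k^2)=\frac{\alpha_W}{8\pi}\int_0^1dz\,w_h(z)\int\frac{d^2\mathbf p}{\pi}\,
\big|\Psi_h(\mathbf p)-\Psi_h(\mathbf p-z\mathbf k)\big|^2 .
\end{equation}
With $\epsilon^2=(1-z)M^2$, the standard splitting amplitudes and weights are
\begin{equation}
\begin{gathered}
\Psi_\pm=\frac{\mathbf p}{\mathbf p^2+\epsilon^2},\qquad
\Psi_0=\frac{\epsilon}{\mathbf p^2+\epsilon^2},\\
w_-=\frac1z,\qquad w_0=\frac{2(1-z)}{z},\qquad w_+=\frac{(1-z)^2}{z}.
\end{gathered}
\end{equation}
For an antiquark, $w_+$ and $w_-$ are exchanged. No collinear approximation is made in
Eq.~\eqref{Ph}.

By Parseval's identity, the $\mathbf p$ integral equals
$4\int_0^\infty du\,u\,K_{|h|}^2(u)\,[1-J_0(zku/\epsilon)]$. For $0<{\rm Re}\,\gamma<1$ we have
\begin{align}
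\int_0^\infty\frac{dk^2}{k^2}\,(k^2)^{-\gamma}\,[1-J_0(kx)]
&=\Big(\frac{x^2}{4}\Big)^{\gamma}\frac{\Gamma(1-\gamma)}{\gamma\,\Gamma(1+\gamma)},\\
\int_0^\infty du\,u^{1+2\gamma}K_j^2(u)
&=2^{2\gamma-1}\,\frac{\Gamma(1+\gamma)^2\,\Gamma(1+\gamma+j)\,\Gamma(1+\gamma-j)}{\Gamma(2+2\gamma)}.
\end{align}
The transform $\tilde P_h(\gamma)=\int(dk^2/k^2)(k^2/M^2)^{-\gamma}P_h$ is therefore
\begin{equation}\label{Pz}
\tilde P_h=\frac{\alpha_W}{4\pi}\,
\frac{\Gamma(1+\gamma)^3\,\Gamma(1-\gamma)}{\gamma\,\Gamma(2+2\gamma)}
\Big(\frac{1+\gamma}{\gamma}\Big)^{|h|}\int_0^1dz\,w_h(z)\,z^{2\gamma}(1-z)^{-\gamma}.
\end{equation}
For $h=-,0,+$, the $z$ integral is $B(2\gamma,1-\gamma)$ times $1$,
$\frac{2(1-\gamma)}{1+\gamma}$ and $\frac{(1-\gamma)(2-\gamma)}{(1+\gamma)(2+\gamma)}$,
respectively. Hence
\begin{equation}\label{Pt}
\tilde P_h(\gamma)=\frac{\alpha_W}{2\pi}\,\frac{\pi^2}{\sin^2\pi\gamma}\,
\frac{f_h(\gamma)}{\gamma(1+\gamma)(2+\gamma)},
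\end{equation}
where
\begin{equation}\label{fh}
f_-=\frac{(1+\gamma)^2(2+\gamma)}{4(1+2\gamma)},\quad
f_0=\frac{\gamma(1-\gamma)(2+\gamma)}{2(1+2\gamma)},\quad
f_+=\frac{(1-\gamma^2)(2-\gamma)}{4(1+2\gamma)}.
\end{equation}
These satisfy $f_-+f_0+f_+=1$. The sum $P=\sum_hP_h$ behaves as $k^2\ln(M^2/k^2)$ at small $k$
and as $\ln^2(k^2/M^2)$ at large $k$.

\paragraph{Joining the vertices.}
The flux leaving the $W$ vertex is flat in $\ln x$, so its moment carries a factor $1/\omega$.
By (i), the flux that reaches the top pair is
\begin{equation}\label{flux}
\mathcal F(\omega,k_1^2)=\frac{\as C_F}{\pi}\MB
\Big(\frac{k_1^2}{M^2}\Big)^{\gamma}\frac{\tilde P(\gamma)}{\omega-\ab\chi(\gamma)}.
\end{equation}
It vanishes as $k_1\to0$ at every order in $\ab$. No collinear pole therefore arises on the leg
that radiates the $W$.

The longitudinal convolutions become products in moment space. The moment of the top vertex is
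regular at $\omega=0$ in the domain of Eq.~\eqref{BEeq} \cite{BE}. We can replace it by $T$,
since each further power of $\omega$ removes a logarithm. The moment of the cross section for
$qg^*\to t\bar tW+X$ is then
\begin{equation}
A(k_2^2)=\int_0^\infty\frac{dk_1^2}{k_1^2}\,\mathcal F(\omega,k_1^2)\,T(k_1^2,k_2^2).
\end{equation}

We now take the Mellin transform in $k_2^2$, with $0<y<\frac12$. The integrations can be
interchanged at each order in $\ab$. Indeed, $T$ is non-negative, Eq.~\eqref{BEeq} converges at
$\gamma=\frac12$, and $\tilde P$ falls exponentially along the contour while $\chi$ grows only
logarithmically. Equations \eqref{BEeq}, \eqref{Pt} and \eqref{flux} give
\begin{equation}\label{Amel}
y\int_0^\infty\frac{dk_2^2}{k_2^2}\Big(\frac{k_2^2}{m^2}\Big)^yA(k_2^2)
=\sigma_0\MB\frac{D(\gamma)\,V(\gamma,y)}{\omega-\ab\chi(\gamma)},
\end{equation}
because $\frac{\as C_F}{\pi}\cdot\frac{\alpha_W}{2\pi}\cdot\frac{\pi\as^2}{(N^2-1)m^2}=\sigma_0$.

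The right-hand side is analytic for $|y|<\frac12$. Its value at $y=0$ is $A(0)=S(\omega,0)$, which
is finite. The transverse integrals converge like a power at large momenta, so their kinematic
limits generate no further logarithms of $\hat s$. We can therefore apply Eq.~\eqref{CHeq} to
Eq.~\eqref{Amel}. This yields Eqs.~\eqref{main1} and \eqref{main2} and completes the derivation.

\paragraph{Coefficients through N$^3$LO.}
Write $V=\sum_kV_k(\gamma)\,y^k$ and define
\begin{equation}
I_{jk}=\MB D(\gamma)\,\chi(\gamma)^j\,V_k(\gamma),\qquad
c_n=\sum_{i+j+k=n}\frac{I_{jk}}{i!}\,\ln^i\frac{m^2}{\mu^2}.
\end{equation}
Through N$^3$LO we may set $R=1$ and $\gamma_s=\ab/\omega$, so that
\begin{equation}
\Sigma_g=\sigma_0\sum_{n=0}^2c_n\frac{(\ab L)^n}{n!}+\dots,\qquad
\Sigma_q=\frac{C_F}{N}\,\sigma_0\sum_{n=1}^2(c_n-I_{n0})\frac{(\ab L)^n}{n!}+\dots
\end{equation}
For $N=3$, let $U=6(2-\gamma)b(\gamma)/(5-2\gamma)$ and $d=\psi(1)-\psi(1-\gamma)$.
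Expanding Eq.~\eqref{V} gives
\begin{align}
V_0={}&U-\tfrac1{18}b(\gamma)(7-5\gamma),\nonumber\\
V_1={}&U'+Ud-\tfrac1{18}b(\gamma)\big[(7-5\gamma)(d+\tfrac83)+3\gamma-5\big],\nonumber\\
V_2={}&\tfrac12U''+U'd+U\big[d^2+\tfrac12(d'+\zeta_2)\big]
-\tfrac1{18}b(\gamma)(3\gamma-5)(d+\tfrac83)\nonumber\\
&-\tfrac1{18}b(\gamma)(7-5\gamma)\big[\tfrac{52}{9}+\tfrac83d+\tfrac12(d^2+d'-\zeta_2)\big].
\end{align}
Near the origin,
\begin{align}
V_0&=0.67037+1.80025\gamma+2.77212\gamma^2+3.34682\gamma^3+3.61344\gamma^4+3.71898\gamma^5+\dots,\nonumber\\
V_1&=1.80025+6.74106\gamma+14.09214\gamma^2+22.41692\gamma^3+30.82079\gamma^4+\dots,\nonumber\\
V_2&=3.87483+17.05343\gamma+43.85823\gamma^2+86.04092\gamma^3+\dots
\end{align}

For ${\rm Re}\,\gamma\to-\infty$, $b(\gamma)$ behaves as $4^\gamma$ times a power. For $r<4$ the
contour can thus be closed to the left. The residue at $\gamma=-n$ scales as $(r/4)^n$, up to
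powers of $n$ and logarithms, and the physical value of $r/4$ is $0.054$. Table~\ref{tab} lists
the residues, evaluated by hand for the masses used in Refs.~\cite{NNLO23,NNLO26}.

\begin{table}[htb]
\centering
\begin{tabular}{c|rrrrrr}
pole & $I_{00}$ & $I_{10}$ & $I_{01}$ & $I_{20}$ & $I_{11}$ & $I_{02}$\\ \hline
$\gamma=0$  & 6.667 & 17.414 & 30.037 & 43.189 & 78.164 & 90.858\\
$\gamma=-1$ & 0.420 & $-0.248$ & 0.632 & $-0.437$ & $-0.261$ & 1.178\\
$\gamma=-2$ & 0.009 & $-0.015$ & 0.004 & 0.007 & $-0.005$ & 0.023\\ \hline
sum & 7.10 & 17.15 & 30.67 & 42.76 & 77.90 & 92.06
\end{tabular}
\caption{Residues contributing to $I_{jk}$ for $m=173.2$~GeV and $M=80.385$~GeV.}
\label{tab}
\end{table}

At $\mu=m$ we obtain
\begin{align}
\Sigma_g&=\sigma_0\left[\,7.10+47.8\,\ab L+106.4\,(\ab L)^2+\dots\right],\label{numg}\\
\Sigma_q&=\sigma_0\left[\,13.6\,\ab L+37.8\,(\ab L)^2+\dots\right].\label{numq}
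\end{align}
Here $\sigma_0=11.7\,(\as/0.1)^3$~fb for $\alpha_W=\sqrt2\,G_FM^2/\pi$.
The constant in Eq.~\eqref{numg} is the value at which the NLO $qg$ cross section levels off,
$83\,(\as/0.1)^3$~fb. The linear terms give the asymptotic slopes of the NNLO cross sections.
The quadratic terms are N$^3$LO coefficients.

\paragraph{Checks.}
The ingredients can be tested in three ways.

First, let $t=\ln(k^2/M^2)$. The pole of Eq.~\eqref{Pt} at $\gamma=0$ gives
\begin{equation}
P\to\frac{\alpha_W}{8\pi}\Big(t^2-3t+\frac72+\frac{2\pi^2}{3}\Big),\qquad k\gg M.
\end{equation}
This is $-2$ times the one-loop spacelike form factor for a massive boson of coupling
$\alpha_W/4$ \cite{FKPS}, including the constant, as unitarity requires.

Second, Ref.~\cite{BE} reports a disagreement with an earlier evaluation of the top vertex.
Equation~\eqref{V} gives $(C_F/\pi)^2(\pi/8)V_1'(0)=0.47683$ for the coefficient of $\as^4L/m^2$ in
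$qq'\to t\bar t+X$. This is the value quoted in Ref.~\cite{CM}, where a direct NNLO calculation
confirms it to $2\%$.

Third, take $\ell=\ln(m^2/M^2)$ large, so that the transverse momenta are strongly ordered between
$M$ and $m$. The $W$ emission probability, double-logarithmic gluon evolution and the Born moment
of $gg\to t\bar t$ combine to
\begin{equation}
\frac{\as C_F}{\pi}\int_0^\ell dt\,\frac{\alpha_Wt^2}{8\pi}\,
\frac{[\ab L(\ell-t)]^j}{(j!)^2}\,\frac{181\pi\as^2}{2160\,m^2}
=\sigma_0\,\frac{(\ab L)^j}{j!}\,\frac{181}{540}\,\frac{\ell^{\,j+3}}{(j+3)!}.
\end{equation}
Since $V_0(0)=181/270$, this is the highest power of $\ell$ in $I_{j0}$ for every $j$.

We have not compared Eqs.~\eqref{numg} and \eqref{numq} with a numerical \ttW{} calculation.

\paragraph{Matching.}
Let $\hat\sigma^{\rm best}$ be the NNLO cross section, with or without higher-order soft-gluon
terms. Those terms multiply the power-suppressed Born cross section and do not overlap with
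Eq.~\eqref{main1}. We can then form
\begin{equation}\label{match}
\hat\sigma_{ab}=\hat\sigma^{\rm best}_{ab}
+(1-\rho)^p\Big[\hat\sigma_{ab}^{\rm LL}-\hat\sigma_{ab}^{\rm LL}\big|_{\text{through }\as^4}\Big],
\end{equation}
with $p$ large enough to preserve the behaviour at the production threshold. This leaves the known
orders unchanged. In addition, it contains the exact $\as^{3+n}L^n$ term at every higher order.

\section{Realistic final states at high energy}

Off-shell effects and spin correlations in \ttW{} are known at NLO \cite{offshell}.
Because the $W$ and the top pair come from different vertices, several decay observables can also
be obtained to all orders at LL.

Consider first the associated $W$ decaying to massless leptons of invariant mass $Q$.
After integration over the decay angles, the lepton tensor is proportional to $Q^2$ times the
polarization sum of a vector boson of mass $Q$. The derivation above holds for any such mass.
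At fixed $\alpha_W$ we therefore have
\begin{equation}
\frac{d\Sigma_b}{dQ^2}=\frac1\pi\,\frac{Q^2\,\Gamma_{W\to l\nu}/M}{(Q^2-M^2)^2+M^2\Gamma_W^2}\;
\Sigma_b\Big|_{r=Q^2/m^2}.
\end{equation}
No narrow-width approximation is needed for this boson.

The ladders do not act on the $W$ helicity. The polarized cross sections $\Sigma_b^h$ are thus
obtained by inserting $f_h(\gamma)$ under the integral in Eq.~\eqref{main2}. Leaving the last
integral in Eq.~\eqref{Pz} undone gives their distributions in $z$. In the $W$ rest frame,
light-front helicity is the spin along the direction opposite to the momentum of parton $b$.
Let $\theta$ be the polar angle of the charged lepton about this axis. Integration over its azimuth
removes the interference between helicities. For $u\to dW^+$,
\begin{equation}
\frac{d\Sigma_b}{d\cos\theta}=\frac38(1-\cos\theta)^2\,\Sigma_b^-
+\frac34\sin^2\theta\;\Sigma_b^0+\frac38(1+\cos\theta)^2\,\Sigma_b^+ .
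\end{equation}
The same distribution holds for $\bar u\to\bar dW^-$. For $d\to uW^-$ and $\bar d\to\bar uW^+$,
the sign of $\cos\theta$ is reversed.

The functions $f_h$ have a pole at $\gamma=-\frac12$ which cancels in their sum. The polarized
rates thus contain terms linear in $M/m$, which are absent from the total rate. At order $\as^3$,
the residues at $\gamma=0,-\frac12,-1,-2$ give
\begin{align}
\Sigma_g^0/\sigma_0&=2.510-2.090+0.846+0.003\simeq1.27,\nonumber\\
\Sigma_g^+/\sigma_0&=-0.201+1.741-0.403+0.006\simeq1.14.
\end{align}
The fractions of helicity $-$, $0$ and $+$ are $0.66$, $0.18$ and $0.16$.

We turn to the top quarks, which have a large charge asymmetry and polarization in the $q\bar q'$
channel \cite{MMTZ}. Their LL distributions follow on replacing $T$ by the differential vertex,
as in Ref.~\cite{SB}. After integration over the $W$ and the QCD radiation, both gluon fluxes are
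colour averaged and azimuthally symmetric. The $t\bar t$ spin density matrix is then invariant
under two operations: charge conjugation, and reflection in a plane containing the beams.

The reflection preserves rapidities and transverse momenta but reverses helicities.
The longitudinal top polarization at fixed rapidity and $p_T$ therefore vanishes.
Charge conjugation makes the $t$ and $\bar t$ spectra equal. The product of the two operations is
$CP$ followed by a rotation, so it is also a symmetry of the top decays. In the narrow-width
approximation, the leptons and $b$ quarks from $t$ and $\bar t$ thus have equal rapidity and $p_T$
spectra as well. At every order, the LL terms cancel in the numerators of the corresponding charge
asymmetries and contribute only to the denominators.

\section{Conclusions}

Equations \eqref{main1} and \eqref{main2} give the terms $\as^{3+n}\ln^n\hat s$ of the \ttW{} cross
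section for all $n$, with no expansion in the masses or in $1/N$. From N$^3$LO onwards these terms
lie beyond both the NNLO calculations and soft-gluon resummation, and Eq.~\eqref{match} adds them
without double counting. The same formula describes the line shape and polarization of the
associated $W$.

The improvement is in logarithmic accuracy. We have not shown that it reduces the uncertainty of
the hadronic prediction, and we draw no conclusion about the excess in the data.
In $t\bar t$ production the high-energy limit alone is a poor approximation at LHC energies
\cite{CM}, and the same should be expected here. It can, however, be combined with threshold
information to constrain an approximate N$^3$LO cross section, as was done for $t\bar t$
\cite{MBFMR}. Our result supplies this constraint for \ttW. The next-to-leading logarithms, where
the $gg$ channel enters, and the high-energy limit of the subleading EW contributions remain open.

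\end{document}
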